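\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}
\newtheorem{ex}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ara}{\operatorname{ara}}
\newcommand{\hgt}{\operatorname{ht}}

\title[Arithmetical rank of spinor varieties]{The arithmetical rank of
spinor varieties and Lagrangian Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract:} We compute the least number of equations that define,
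as a set, the affine cone in $K^N$ over a spinor variety, a Lagrangian
Grassmannian, the Cayley plane, or the Freudenthal variety. The answers
are $N-7$, $N-4$, $N-9=18$ and $N-11=45$, respectively. They hold in
every characteristic, except that in characteristic $2$ a Lagrangian
Grassmannian other than the quadric needs exactly $N-7$ equations. Most
Schubert varieties of the two infinite families are covered as well.
The equations come from flag varieties of exceptional groups, and they
are constructed in Proposition~\ref{base} and Theorem~\ref{main}.

\begin{center}{\bf Introduction}\end{center}

The arithmetical rank of an affine variety is the least number of
polynomials whose common zero set is the variety. Finding it is an old
problem, and it is unsolved even for many varieties whose ideals are
well understood. By a theorem of Eisenbud and Evans \cite{EE}, the cone
in $K^N$ over a projective variety can always be defined by $N-1$
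equations. Bruns and Schw\"anzl proved in \cite{BS} that the variety of
$m\times n$ matrices of rank less than $t$ has arithmetical rank
$mn-t^2+1$. Barile solved the same problem for symmetric and
alternating matrices in \cite{Ba}. More recently, Varbaro \cite{Va}
treated certain Segre embeddings, and Jeffries, Pandey, Singh and
Walther \cite{JPSW} treated the nullcones of the classical invariant
rings.

The results of \cite{BS} and \cite{Ba} include three series of
homogeneous varieties. A Segre product of two projective spaces needs
$N-3$ equations, a Grassmannian of lines needs $N-5$, and a quadratic
Veronese variety needs $N-2$ if the characteristic is not $2$. In these
cases the ambient space is a space of matrices, and the equations are
sums of powers of minors or Pfaffians of all the relevant sizes. This
description is not available for the Lagrangian Grassmannian $LG_n$,
whose coordinates are all the minors of a symmetric $n\times n$ matrix,
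nor for the spinor variety $S_n$, whose coordinates are all the
Pfaffians of an alternating $n\times n$ matrix. To our knowledge, the
arithmetical rank of these two families has not been determined. In
this note we determine it, together with that of the two exceptional
Hermitian symmetric spaces. Over an algebraically closed field $K$ the
values are the following.
$$\begin{array}{l|c|c}
\mbox{variety} & N & \mbox{arithmetical rank} \\ \hline
LG_n,\ n\geq 2,\ \operatorname{char}K\neq 2 &
 \binom{2n}{n}-\binom{2n}{n-2} & N-4 \\
LG_n,\ n\geq 3,\ \operatorname{char}K=2 &
 \binom{2n}{n}-\binom{2n}{n-2} & N-7 \\
S_n,\ n\geq 4 & 2^{n-1} & N-7 \\
\mbox{Cayley plane} & 27 & 18 \\
\mbox{Freudenthal variety} & 56 & 45
\end{array}$$

Section 1 fixes the notation and collects what we need about Schubert
cells. Six of our varieties, namely $LG_3$, $S_5$, $S_6$, $S_7$ and the
two exceptional ones, parametrize the lines through a point of a flag
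variety of type $F_4$, $E_6$, $E_7$ or $E_8$ (see Landsberg and Manivel
\cite{LM}). We call this flag variety the {\bf extension}, and we study
it in Lemmas~\ref{chart}, \ref{degree} and~\ref{height}. The lower
bound for the arithmetical rank is Theorem~\ref{lower}. Its proof
follows the cohomological method of Newstead \cite{Ne} and of
\cite{BS}.

Section 2 contains the upper bounds. Proposition~\ref{base} deals with
the six varieties that have an extension. We write one equation on the
big cell of the extension for each dimension of a Schubert cell to be
removed, and we modify some of the equations so that the superfluous
coordinates can be eliminated. Our main result is Theorem~\ref{main}.
It passes from these six cases to all $n$ by attaching one cell at a
time, at the cost of one equation for each new coordinate. The argument
applies to most Schubert varieties, as we point out in
Corollary~\ref{schubert}. Theorem~\ref{two} settles the Lagrangian
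Grassmannians in characteristic $2$.

Two ingredients of the upper bound are classical. Adding up the
elements of a given rank in a poset of generators goes back to Schmitt
and Vogel \cite{SV}, and it is the argument used for minors in
\cite{BV} and \cite{BS}. For $S_5$ and for the Cayley plane nothing
more is needed. The use of Nakayama's Lemma in Lemma~\ref{glue} is the
one familiar from Mohan Kumar \cite{MK}. Barile and Terai \cite{BT}
studied a related way of adding one variable to a Stanley--Reisner
ideal.

Our equations are homogeneous for $LG_n$ in characteristic different
from $2$, for the exceptional varieties, and for $S_n$ with $n\leq 6$.
In these cases the table also gives the least number of hypersurfaces
of $\PP^{N-1}$ that cut out the variety. For $S_n$ with $n\geq 7$ our
$N-7$ equations are not homogeneous. We show that $N-6$ forms suffice,
and we do not decide whether $N-7$ forms do.

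\section{Schubert cells, extensions, and the lower bound}

Throughout the paper $K$ is an algebraically closed field of arbitrary
characteristic.

\begin{notat}
For a closed subset $Z$ of a finite dimensional vector space $V$, we
write $\ara(Z,V)$ for the least number of polynomials on $V$ whose
common zero set is $Z$. The affine cone over $Y\subseteq\PP(V)$ is
denoted by $\widehat Y$.
\end{notat}

If $V$ is a linear subspace of $V''$, then adding linear equations
gives
\begin{equation}\label{linear}
\ara(Z,V'')\leq\ara(Z,V)+\dim V''-\dim V.
\end{equation}

Let $G$ be a simple, simply connected group, with Borel subgroup $B$
and Weyl group $W$. The simple roots $\alpha_i$ are numbered as in
\cite{Bo}, and $\sigma_i\in W$ are the simple reflections. Fix a simple
root $\alpha_j$, with fundamental weight $\omega$ and maximal parabolic
subgroup $P$. Let $V$ be the Weyl module of highest weight $\omega$,
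and let $N=\dim V$. Then $X=G/P$ is embedded in $\PP(V)$ as the orbit
of the highest weight line.

Let $W^P$ be the set of minimal coset representatives, with length
function $\ell$ and Bruhat order $\leq$. For $w\in W^P$ the weight
space $V_{w\omega}$ is a line. We denote by $p_w$ a nonzero linear form
on $V$ that vanishes on all the other weight spaces, and by
$C_w\subseteq X$ the $B$-orbit of the point $[V_{w\omega}]$. We use the
following standard facts, for which we refer to \cite{Ja} and
\cite{BK}.
\begin{enumerate}
\item[(S1)] $X$ is the disjoint union of the cells
$C_w\cong\Aff^{\ell(w)}$. The Schubert variety $\overline{C_w}$ is the
union of the $C_u$ with $u\leq w$.
\item[(S2)] The form $p_w$ has no zero on $C_w$, and it vanishes on
$C_u$ unless $w\leq u$. The cone over $C_w$ lies in the sum of the
weight spaces $V_\mu$ with $\mu\geq w\omega$.
\item[(S3)] If $w=\sigma_iu\in W^P$ and $\ell(w)=\ell(u)+1$, then
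$u\in W^P$ and $w\omega=u\omega-c\,\alpha_i$, where
$c=\langle u\omega,\alpha_i^\vee\rangle>0$.
\end{enumerate}

\begin{defn}
The {\em degree} of $\gamma=\sum c_i\alpha_i$ is $c_j$, and its
{\em height} is $\hgt\gamma=\sum c_i$. For $w\in W$ we let $\deg w$ and
$\hgt w$ be the degree and the height of $\omega-w\omega$.
\end{defn}

\begin{notat}\label{list}
From now on $X$ is one of the following varieties, and $s$ is the
integer in the last column.
$$\begin{array}{l|c|c|c}
X & G & \alpha_j & s \\ \hline
LG_n,\ n\geq 2 & C_n & \alpha_n & 4 \\
S_n,\ n\geq 4 & D_n & \alpha_n & 7 \\
\mbox{Cayley plane} & E_6 & \alpha_1\mbox{ or }\alpha_6 & 9 \\
\mbox{Freudenthal variety} & E_7 & \alpha_7 & 11
\end{array}$$
\end{notat}

\begin{defn}
A union $Y\subseteq X$ of Schubert varieties is {\em full} if it
contains every cell of dimension at most $s-1$. In particular, $X$ is
full.
\end{defn}

\begin{ex}\label{lagr}
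The Lagrangian Grassmannian $LG_n$ is the closure of the space of
symmetric $n\times n$ matrices, embedded by the minors of all sizes.
The $2^n$ forms $p_w$ are the principal minors. The cells are indexed
by the strict partitions $\lambda$ with $\lambda_1\leq n$. The length
is $|\lambda|$, and the degree is the number of parts of $\lambda$.
The variety $LG_2$ is a quadric in $\PP^4$.
\end{ex}

\begin{ex}\label{spin}
The spinor variety $S_n$ is the closure of the space of alternating
$n\times n$ matrices, embedded by the principal Pfaffians of all
sizes. The cells are indexed by the strict partitions $\lambda$ with
$\lambda_1\leq n-1$. The length is $|\lambda|$, and the degree is half
the number of parts, rounded up. The variety $S_4$ is a quadric in
$\PP^7$.
\end{ex}

\begin{rmk}\label{levi}
Let $m<n$. The cells of $LG_n$ with $\lambda_1\leq m$ form a Schubert
variety, which is the orbit of the highest weight line under a Levi
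subgroup of type $C_m$. Inside its linear span it is $LG_m$ with the
embedding above. In the same way, the cells of $S_n$ with
$\lambda_1\leq m-1$ form a copy of $S_m$.
\end{rmk}

In six cases we enlarge the Dynkin diagram of $G$ by a new node
$\alpha_0$, joined to $\alpha_j$ by a simple edge.

\begin{defn}\label{ext}
Let $X$ be one of the varieties in the table below. Its
{\em extension} is $X'=G'/P'$, where $P'$ is the maximal parabolic
subgroup of $G'$ associated to $\alpha_0$.
$$\begin{array}{c|cccccc}
X & LG_3 & S_5 & S_6 & S_7 & \mbox{Cayley} & \mbox{Freudenthal}\\ \hline
G' & F_4 & E_6 & E_7 & E_8 & E_7 & E_8 \\
\mbox{number of the node }\alpha_0 & 1 & 1 & 1 & 1 & 7 & 8 \\
|\Phi_1|=N & 14 & 16 & 32 & 64 & 27 & 56 \\
|\Phi_2| & 1 & 0 & 1 & 14 & 0 & 1
\end{array}$$
Degrees for $X'$ are taken with respect to $\alpha_0$, and $\Phi_d$ is
the set of roots of $G'$ of degree $d$.
\end{defn}

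The table can be read off from the plates in \cite{Bo}. There are no
roots of degree greater than $2$, so $X'$ has dimension
$D=N+|\Phi_2|$. We write $B'$, $\omega_0$ and $V'$ for the Borel
subgroup, the fundamental weight and the Weyl module that belong to
$X'$, and $v_0$ for a highest weight vector of $V'$. Let $V'_d$ be the
sum of the weight spaces $V'_{\omega_0-\gamma}$ with $\gamma$ of degree
$d$. The {\em big cell} $\Omega\subseteq X'$ consists of the points
whose component in $V'_0=Kv_0$ is nonzero. We normalize this component
to be $v_0$, so that linear forms on $V'$ become functions on $\Omega$.

\begin{lemma}\label{chart}
Let $X'$ be the extension of $X$.
\begin{enumerate}
\item $V'_1\cong V$ as $G$-modules.
\item For each $\beta\in\Phi_2$ there is a linear form $z_\beta$ on
$V'$, vanishing on all weight spaces except $V'_{\omega_0-\beta}$, such
that the projection to $V'_1$ and the $z_\beta$ give an isomorphism
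$\Omega\cong V\times K^{\Phi_2}$.
\item If $\hgt w<\hgt\beta$, then $z_\beta$ vanishes on the cell $C_w$
of $X'$, and the polynomial $p_w$ on $\Omega$ does not involve the
coordinate $z_\beta$.
\item Let $Y\subseteq X$ be a union of Schubert varieties. Then
$Y'=\PP(Kv_0+\widehat Y)$ is a union of Schubert varieties of $X'$, and
$Y'\cap\Omega=\widehat Y\times\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_\beta$ denote a root vector for the root $-\beta$.

(1) The module $V'$ is obtained from $v_0$ by applying divided powers
of the $f_{\alpha_i}$, and those with $i\neq 0$ annihilate $v_0$. Hence
the $G$-module $V'_1$ is generated by $v_1=f_{\alpha_0}v_0$. This is a
highest weight vector for $G$, and its weight $\omega_0-\alpha_0$
restricts to $\omega$. So $V'_1$ is a quotient of $V$. The dimensions
of the two modules do not depend on the characteristic, and they agree
in characteristic $0$, where $V$ is irreducible.

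(2) The unipotent radical of the parabolic subgroup opposite to $P'$
acts simply transitively on $\Omega$. Its root subgroups give
coordinates $t_\beta$ on $\Omega$, for $\beta\in\Phi_1\cup\Phi_2$. The
vectors $f_\beta v_0$ are nonzero, since $X'\to\PP(V')$ is an
embedding. The component in $V'_1$ of a point of $\Omega$ is
$\sum_{\beta\in\Phi_1}t_\beta f_\beta v_0$. The $N$ vectors in this sum
have distinct weights, so they are a basis of $V'_1$. For
$\beta\in\Phi_2$ choose $z_\beta$ with $z_\beta(f_\beta v_0)=1$.
Comparing weights, we see that $z_\beta-t_\beta$ is a quadratic form in
the $t_\gamma$ with $\gamma\in\Phi_1$. This proves (2).

(3) The first assertion follows from (S2). For the second, give the
weight $\gamma$ to the coordinate $t_\gamma$ or $z_\gamma$. By
equivariance under the maximal torus, every monomial of $p_w$ has
weight $\omega_0-w\omega_0$. All coordinates have positive height, so
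a coordinate of height greater than $\hgt w$ cannot occur.

(4) The line through $[v_0]$ and $[v_1]$ is the orbit of $[v_0]$ under
the $SL_2$ of the root $\alpha_0$, so it lies in $X'$. Translating it
by $G$ we get $\PP(Kv_0+\widehat X)\subseteq X'$. The group $B'$
preserves $V'_0$ and $V'_0\oplus V'_1$, and it acts on the quotient $V$
through $B$ and the scalars. Hence $Y'$ is a closed $B'$-stable subset
of $X'$. The last assertion holds because the $z_\beta$ vanish on
$V'_0\oplus V'_1$.
\end{proof}

The next lemma explains the values of $s$ in Notation~\ref{list}.

\begin{lemma}\label{degree}
Let $X'$ be the extension of $X$, and let $Y\subseteq X$ be full. Then
$Y'$ contains every cell of $X'$ of dimension at most $s$. If a cell
$C_w$ of $X'$ has dimension $s+1$, then $\deg w\leq 2$.
\end{lemma}

\begin{proof}
Consider the following property of a variety $G/P$:
$$(*_s)\qquad \deg w\leq 1\ \mbox{ if }\ \ell(w)\leq s-2,\qquad
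\deg w\leq 2\ \mbox{ if }\ \ell(w)\leq s-1.$$
It makes no difference whether $w$ ranges over $W^P$ or over $W$. We
claim that if $X$ satisfies $(*_s)$, then $X'$ satisfies $(*_{s+2})$.

Let $C_w$ be a cell of $X'$ with $1\leq\ell(w)\leq s+1$, and fix a
reduced word for $w$. Its last letter is $\sigma_0$. If $\sigma_0$
occurs only once, then $\deg w=1$. Otherwise the word ends in
$\sigma_0v\sigma_0$ with $v\in W$. We have
$v\sigma_0\omega_0=\omega_0-\alpha_0-(\omega-v\omega)$. Moreover
$\langle\alpha_j,\alpha_0^\vee\rangle=-1$, and the other simple roots
of $G$ are orthogonal to $\alpha_0$. Therefore
$$\langle v\sigma_0\omega_0,\alpha_0^\vee\rangle=\deg v-1,$$
where $\deg v$ is computed for $X$. This number is positive by (S3).
Since $\ell(v)\leq s-1$, property $(*_s)$ forces $\ell(v)=s-1$ and
$\deg v=2$. Then $w=\sigma_0v\sigma_0$ has length $s+1$ and degree $2$.
This proves the claim.

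By Examples~\ref{lagr} and~\ref{spin}, $LG_n$ satisfies $(*_4)$ and
$S_n$ satisfies $(*_7)$. The Cayley plane is the extension of $S_5$,
and the Freudenthal variety is the extension of the Cayley plane, so
they satisfy $(*_9)$ and $(*_{11})$. Thus the argument above applies to
each $X$ of Definition~\ref{ext}, and it gives the second assertion.
It also shows that if $1\leq\ell(w)\leq s$, then $w=v\sigma_0$ with
$v\in W$ and $\ell(v)\leq s-1$. In this case $V'_{w\omega_0}$ is the
line $V_{v\omega}\subseteq V'_1$, which lies in $\widehat Y$ because
$Y$ is full. Since $Y'$ is $B'$-stable, it contains $C_w$. It also
contains the point $[v_0]$, which is the cell of dimension $0$.
\end{proof}

\begin{lemma}\label{height}
Let $X'$ be the extension of $X$. There is an injective map
$k:\Phi_2\to\{s+1,\ldots,D\}$ such that $\hgt w<\hgt\beta$ for every
cell $C_w$ of $X'$ of dimension $k(\beta)$. If $\Phi_2=\{\beta\}$, we
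can take $k(\beta)=s+1$.
\end{lemma}

\begin{proof}
In all six cases $\langle\omega_0,\gamma^\vee\rangle\leq 2$ for every
root $\gamma$. By (S3), each letter of a reduced word raises the height
by $1$ or $2$. Hence $\hgt w\leq 2\ell(w)$.

If $X$ is $LG_3$, $S_6$ or the Freudenthal variety, then $\Phi_2$
consists of the highest root of $F_4$, $E_7$ or $E_8$. Its height is
$11$, $17$ or $29$, while $2(s+1)$ is $10$, $16$ or $24$, respectively.
So $k(\beta)=s+1$ has the required property.

It remains to consider $X=S_7$. In the coordinates of \cite{Bo} for
$E_8$ we have $\omega_0=2\varepsilon_8$, and the height of a root is
its scalar product with $(0,1,2,3,4,5,6,23)$. So $\Phi_2$ consists of
the roots $\varepsilon_8\pm\varepsilon_i$, of heights $23\pm(i-1)$, for
$1\leq i\leq 7$. Order them by height, and let $k$ take the values
$8,9,\ldots,21$ on them in this order. Then
$\hgt\beta\geq k(\beta)+8$ for all $\beta$.

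Suppose that the step from $u$ to $\sigma_iu$ raises the height by $2$.
Then $u^{-1}\alpha_i\in\Phi_2$, so this root has height at least $17$.
In a simply laced root system, a simple reflection changes the absolute
value of the height of a root by at most $1$. Hence $\ell(u)\geq 16$.
It follows that $\hgt w\leq\ell(w)+5$ whenever $\ell(w)\leq 21$, which
is enough.
\end{proof}

We close the section with the lower bound. It does not depend on the
linear space in which the cone is placed.

\begin{thm}\label{lower}
Let $X$ be as in Notation~\ref{list}, and assume that
$\operatorname{char}K\neq 2$ if $X=LG_n$. Let $Y\subseteq X$ be full,
and let $V''$ be a vector space that contains $V$. Then
$$\ara(\widehat Y,V'')\geq\dim V''-s.$$
If $X=LG_n$ with $n\geq 3$, then $\ara(\widehat X,V)\geq N-7$ in every
characteristic.
\end{thm}

\begin{proof}
We use \'etale cohomology (see \cite{Mi}) with coefficients in $\ZZ/2$
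if $\operatorname{char}K\neq 2$, and in $\ZZ/3$ otherwise. The group
$H^{2i}(X)$ has a basis of Schubert classes, and its dimension $b_{2i}$
is the number of cells of dimension $i$. Let $h$ be the hyperplane
class. The punctured cone is the complement of the zero section in the
total space of $\OO_X(-1)$, and removing the vertex does not change
$H^i_c$ for $i\geq 2$. So there is an exact sequence
$$H^{s-3}(X)\stackrel{h}{\lra}H^{s-1}(X)\lra H^s_c(\widehat X)\lra
H^{s-2}(X)\stackrel{h}{\lra}H^s(X).$$

For $S_n$, the Cayley plane and the Freudenthal variety, the sequence
$b_0,b_2,b_4,\ldots$ begins with
$$1,1,1,2;\qquad 1,1,1,1,2;\qquad 1,1,1,1,1,2,$$
respectively. Thus $b_{s-3}=1$ and $b_{s-1}=2$, and the first map is
not surjective. For $LG_n$ we have $s=4$, and $h^2$ is twice a Schubert
class by the Pieri formula \cite{HB}. So the last map is not injective.
In all cases $H^s_c(\widehat X)\neq 0$.

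The set $\widehat X\setminus\widehat Y$ is a union of strata
$\Aff^{d}\times\GG_m$ with $d\geq s$. Its cohomology with compact
supports therefore vanishes in degrees at most $2s$, and
$H^s_c(\widehat Y)\cong H^s_c(\widehat X)$. Let $M=\dim V''$ and
$U=V''\setminus\widehat Y$. Since $s+1<2M$, we have
$H^{s+1}_c(U)\cong H^s_c(\widehat Y)\neq 0$. By Poincar\'e duality
$$H^{2M-s-1}(U)\neq 0.$$
If $r$ equations define $\widehat Y$, then $U$ is a union of $r$ affine
open sets of dimension $M$. The cohomology of an affine variety
vanishes above its dimension, so by Mayer--Vietoris $H^i(U)=0$ for
$i\geq M+r$. Hence $2M-s-1\leq M+r-1$, that is, $r\geq M-s$.

For $LG_n$ with $n\geq 3$ we have $b_4=1$ and $b_6=2$. The same
argument, with $Y=X$ and with $7$ in place of $s$, gives the last
assertion.
\end{proof}

\section{Construction of the equations}

We now show that the bounds of Theorem~\ref{lower} are attained. We
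first treat the varieties that have an extension. They are the starting
point of the induction in Theorem~\ref{main}.

\begin{prop}\label{base}
Let $X$ be one of the six varieties of Definition~\ref{ext}, and let
$Y\subseteq X$ be full. Then $\widehat Y$ is the zero set of $N-s$
polynomials on $V$. They can be chosen to be forms if $X\neq S_7$.
\end{prop}

\begin{proof}
We work on $\Omega=V\times K^{\Phi_2}$, with the notation of
Lemma~\ref{chart}. Let $E$ be the set of those $w$ for which the cell
$C_w$ of $X'$ is not contained in $Y'$. By Lemma~\ref{degree}, every
$w\in E$ has length at least $s+1$. Choose positive integers $a_w$,
and for $s+1\leq i\leq D$ put
$$e_i=\sum_{w\in E,\ \ell(w)=i}p_w^{a_w}.$$
With $k$ as in Lemma~\ref{height}, define
$$F_i=\left\{\begin{array}{ll}
e_i+z_\beta & \mbox{if $i=k(\beta)$ for some $\beta\in\Phi_2$,}\\
e_i & \mbox{otherwise.}\end{array}\right.$$

We claim that the zero set of these $D-s$ functions is
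$Y'\cap\Omega=\widehat Y\times\{0\}$. The $z_\beta$ vanish on $Y'$. So
do the $p_w$ with $w\in E$, by (S2) and because $Y'$ is closed.
Conversely, let $x\in\Omega\setminus Y'$. Then $x\in C_w$ for some
$w\in E$. Let $i=\ell(w)$. By (S2), $p_w^{a_w}$ is the only summand of
$e_i$ that does not vanish at $x$. If $i=k(\beta)$, then $z_\beta(x)=0$
by Lemma~\ref{height} and Lemma~\ref{chart}(3). In either case
$F_i(x)=p_w(x)^{a_w}\neq 0$, and the claim follows.

Next we eliminate the coordinates $z_\beta$. By the same two lemmas,
$e_{k(\beta)}$ involves only the coordinates of $V$ and the $z_\gamma$
with $\hgt\gamma<\hgt\beta$. So the equations $F_{k(\beta)}=0$ can be
solved for the $z_\beta$ in order of increasing height. Their zero set
is the graph of a polynomial map $\psi:V\to K^{\Phi_2}$. By the claim,
this graph contains $\widehat Y\times\{0\}$, and the remaining $F_i$
cut out $\widehat Y\times\{0\}$ on it. Hence $\widehat Y$ is the zero
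set in $V$ of the polynomials
$$F_i(v,\psi(v)),\qquad i\notin k(\Phi_2).$$
Their number is $D-s-|\Phi_2|=N-s$.

Assume now that $X\neq S_7$, so that $|\Phi_2|\leq 1$. Give degree $1$
to the coordinates of $V$ and degree $2$ to $z_\beta$. Then $p_w$ is
homogeneous of degree $\deg w$, which is positive for $w\in E$. Choose
the $a_w$ so that every $e_i$ is homogeneous. By Lemma~\ref{degree} we
can arrange that $e_{s+1}$ has degree $2$. Taking $k(\beta)=s+1$, we
find that all the $F_i$ are homogeneous and that $\psi$ is a quadratic
form. So the resulting equations on $V$ are forms.
\end{proof}

\begin{rmk}
For $LG_4$ and $S_8$ the enlarged Dynkin diagram is of affine type, so
the proof above does not reach any larger member of the two families.
However, every cell of $LG_n$ outside $LG_3$ has dimension at least
$4$, and every cell of $S_n$ outside $S_7$ has dimension at least $7$.
These are exactly the bounds that the next proof requires.
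\end{rmk}

\begin{thm}\label{main}
Let $X$ and $s$ be as in Notation~\ref{list}, and assume that
$\operatorname{char}K\neq 2$ if $X=LG_n$. Let $Y\subseteq X$ be a full
union of Schubert varieties, for instance $Y=X$. Then
$$\ara(\widehat Y,V)=N-s.$$
The $N-s$ equations can be chosen to be forms, except possibly when
$X=S_n$ with $n\geq 7$. In that case $N-6$ forms suffice.
\end{thm}

\begin{proof}
By Theorem~\ref{lower} we only have to construct the equations. If $X$
is $LG_2$ or $S_4$, then $Y=X$ is a quadric and $N-s=1$. In view of
Proposition~\ref{base}, we may assume that $X=LG_n$ with $n\geq 4$ or
that $X=S_n$ with $n\geq 8$. Let $X^0\subseteq X$ be the copy of $LG_3$
or of $S_7$ given by Remark~\ref{levi}, and let $V^0$ be the linear
span of its cone. Let $A^0\subseteq W^P$ index the cells of $X^0$. A
cell outside $X^0$ has $\lambda_1\geq 4$ in the first case and
$\lambda_1\geq 7$ in the second. Hence
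\begin{equation}\label{long}
\ell(w)\geq s\qquad\mbox{for all }w\in W^P\setminus A^0.
\end{equation}

Let $Z$ be a union of Schubert varieties with
$Y\cap X^0\subseteq Z\subseteq Y$, and let $A\subseteq W^P$ index its
cells. By (S2), the cone $\widehat Z$ lies in the linear space
$$V_Z=\{v\in V\;|\;p_w(v)=0\mbox{ for all }w\notin A\cup A^0\}.$$
We prove by induction on the size of $A\setminus A^0$ that
\begin{equation}\label{induction}
\ara(\widehat Z,V_Z)\leq\dim V_Z-s.
\end{equation}
For $Z=Y$ this gives the theorem, by (\ref{linear}).

If $A\subseteq A^0$, then $Z=Y\cap X^0$ is full in $X^0$, and
$V^0\subseteq V_Z$. So (\ref{induction}) follows from
Proposition~\ref{base} and (\ref{linear}).

Otherwise let $w$ be a maximal element of $A\setminus A^0$. Since $X^0$
is closed, $w$ is also maximal in $A$. Hence $Z_1=Z\setminus C_w$ is a
union of Schubert varieties. The space $V_{Z_1}$ is the hyperplane
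$p_w=0$ of $V_Z$, and $\widehat Z\cap V_{Z_1}=\widehat{Z_1}$ by (S2).
By induction, this set is defined in $V_{Z_1}$ by
$$r=\dim V_Z-1-s$$
equations.

The part of $\widehat Z$ where $p_w\neq 0$ is $C_w\times\GG_m$, where
we regard $C_w$ as a smooth closed subvariety of the affine hyperplane
$p_w=1$ of $V_Z$. The conormal module of $C_w$ is a projective module
over a polynomial ring, so it is free by the Quillen--Suslin Theorem.
Its rank is $\dim V_Z-1-\ell(w)$, which is at most $r$ by (\ref{long}).
Lift a basis to polynomials, homogenize them, and multiply them by
$p_w$. We obtain at most $r$ forms in the ideal $I$ of $\widehat Z$,
which generate $I/I^2$ after inverting $p_w$. Lemma~\ref{glue} below
now shows that $r+1$ equations define $\widehat Z$ in $V_Z$. This
proves (\ref{induction}).

By the same lemma, the equations are forms if those used for
$Y\cap X^0$ are forms. This is the case when $X^0=LG_3$. Finally, let
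$X=S_n$ with $n\geq 7$. Take $X^0=S_6$, for which
Proposition~\ref{base} gives forms. Then (\ref{long}) holds with $6$
in place of $s$, and the same induction produces $N-6$ forms.
\end{proof}

It remains to prove the lemma that we used to attach a cell.

\begin{lemma}\label{glue}
Let $R$ be the ring of polynomials on a vector space $V$. Let
$Z\subseteq V$ be a closed subset with radical ideal $I$, and let $p$
be a nonzero linear form. Assume that:
\begin{enumerate}
\item $Z\cap\{p=0\}$ is the zero set of $r$ polynomials on the
hyperplane $\{p=0\}$, and
\item the $R_p$-module $I_p/I_p^2$ is generated by $r$ elements of $I$.
\end{enumerate}
Then $Z$ is the zero set of $r+1$ polynomials on $V$. If $Z$ is a cone
and the polynomials in (1) and (2) are forms, then $Z$ is the zero set
of $r+1$ forms.
\end{lemma}

\begin{proof}
Let $f_1,\ldots,f_r\in R$ lift the polynomials in (1). By the
Nullstellensatz, a power of $f_i$ is congruent modulo $p$ to an element
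of $I$. Replacing $f_i$ by this element, we may assume that $f_i\in I$.
Let $g_1,\ldots,g_r\in I$ be as in (2), and put
$$F_i=f_i^2+p^{a_i}g_i\qquad\mbox{for }i=1,\ldots,r,$$
with any exponents $a_i\geq 1$. Since $f_i^2\in I^2$, we have
$I_p=(F_1,\ldots,F_r)R_p+I_p^2$. By Nakayama's Lemma there is
$h\in I_p$ such that
\begin{equation}\label{nak}
(1-h)I_p\subseteq(F_1,\ldots,F_r)R_p.
\end{equation}
Let $F_0=p^ah$, where $a$ is so large that $F_0\in pI$.

The polynomials $F_0,\ldots,F_r$ vanish on $Z$. Conversely, let $x$ be
a common zero of them. If $p(x)=0$, then $f_i(x)=0$ for all $i$, and
$x\in Z$ by (1). If $p(x)\neq 0$, then $h(x)=0$, and $x\in Z$ by
(\ref{nak}).

In the homogeneous case the $f_i\in I$ can be chosen to be forms.
Replace them by high powers, and choose the $a_i$ so that the $F_i$
are forms. Both ideals in (\ref{nak}) are then graded, so (\ref{nak})
remains true if $h$ is replaced by its component of degree $0$. With
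this choice $F_0$ is a form.
\end{proof}

In the two infinite families, Theorem~\ref{main} applies to every
Schubert variety that contains the quadric $LG_2$ or $S_4$.

\begin{cor}\label{schubert}
Let $X_\lambda\subseteq X$ be the Schubert variety of a strict
partition $\lambda$.
\begin{enumerate}
\item If $X=LG_n$, $\operatorname{char}K\neq 2$, and $\lambda$ has at
least two parts, then $\ara(\widehat{X_\lambda},V)=N-4$.
\item If $X=S_n$ and $\lambda$ has at least three parts, then
$\ara(\widehat{X_\lambda},V)=N-7$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $m=\lambda_1$. In case (1), $\lambda$ contains $(m,1)$, hence every
strict partition of size at most $3$ with parts at most $m$. So
$X_\lambda$ is full in $LG_m$. In case (2), $\lambda$ contains
$(m,2,1)$, hence every strict partition of size at most $6$ with parts
at most $m$. So $X_\lambda$ is full in $S_{m+1}$. The upper bound
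follows from Theorem~\ref{main} and (\ref{linear}), and the lower bound
from Theorem~\ref{lower}.
\end{proof}

The lower bound $N-4$ for $LG_n$ comes from $2$-torsion in cohomology,
and it fails in characteristic $2$. To find the correct value we use
the following result from \cite{GM}.

\begin{thm}[van Geemen, Marrani]\label{gm}
If $\operatorname{char}K=2$, then the image of the morphism
$LG_n\to\PP^{2^n-1}$ given by the principal minors is the spinor
variety $S_{n+1}$ in its spinor embedding.
\end{thm}

\begin{thm}\label{two}
Let $\operatorname{char}K=2$, and let $X=LG_n$ with $n\geq 3$. Then
$\ara(\widehat X,V)=N-7$.
\end{thm}

\begin{proof}
The lower bound is in Theorem~\ref{lower}. Let $\pi:V\to K^{2^n}$ be
the linear map given by the $p_w$, and let $S=S_{n+1}$. Then
$\pi(\widehat X)=\widehat S$ by Theorem~\ref{gm}. Complete the $p_w$ to
a basis of $V^*$ by linear forms $y_1,\ldots,y_{N-2^n}$.

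Let $e\in W^P$ be the identity. The open set $p_e\neq 0$ of $X$ is the
space of symmetric matrices $(x_{ab})$, and $(y_i/p_e)^2$ is a
polynomial in the squares $x_{ab}^2$. Each of these is a polynomial in
the principal minors, because
$$x_{ab}^2=x_{aa}x_{bb}-\det\left[\begin{array}{cc}
x_{aa} & x_{ab} \\ x_{ab} & x_{bb}\end{array}\right].$$
So $(y_i/p_e)^2$ is the pullback of a regular function on the open set
$p_e\neq 0$ of $S$. The same argument applies to any linear form on
$V$. The Weyl group permutes the $p_w$ transitively up to scalars, so
the conclusion holds for every $p_w$ in place of $p_e$. Therefore
$y_i^2$ is the pullback of a global section of $\OO_S(2)$. If $q$ is a
large power of $2$, it follows that there is a form $P_i$ of degree $q$
on $K^{2^n}$ such that $y_i^q=P_i\circ\pi$ on $\widehat X$.

By Theorem~\ref{main}, the cone $\widehat S$ is defined by $2^n-7$
equations. Pull them back to $V$, and add the $N-2^n$ equations
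$y_i^q=P_i\circ\pi$. All of them hold on $\widehat X$. Conversely, let
$v$ be a solution. Then $\pi(v)=\pi(x)$ for some $x\in\widehat X$, so
$y_i(v)^q=y_i(x)^q$ for all $i$. Hence $v=x$, and these $N-7$ equations
define $\widehat X$.
\end{proof}

Our last example is a smooth variety that is a set-theoretic complete
intersection in exactly one characteristic. Toric examples of this kind
were given by Barile and Lyubeznik in \cite{BL}.

\begin{ex}
The variety $LG_3\subseteq\PP^{13}$ has codimension $7$. If
$\operatorname{char}K\neq 2$, then by Theorem~\ref{main} it is the
intersection of $10$ hypersurfaces, and it is not the intersection of
$9$. If $\operatorname{char}K=2$, then it is a set-theoretic complete
intersection. Indeed, the proof of Theorem~\ref{two} defines it by the
quadratic equation of $S_4$ in the eight principal minors, together
with one form $y_i^q-P_i\circ\pi$ for each of the six remaining
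coordinates.
\end{ex}

\end{document}
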